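\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Real zeros of compositions of Jacobi expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the analogue for Jacobi expansions of the Schur--Szeg\H{o}
composition of two polynomials of degree $n$. For factors with real zeros
on opposite sides of $(-1,1)$, we show that the composition always has real
zeros precisely when $\alpha-\beta$ is a nonnegative integer or exceeds
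$n-2$. It follows that the ultraspherical composition preserves zeros in
$[1,\infty)$ for every $\alpha>-1$. This settles the zero temperature form
of the positivity problem for Heckman--Opdam functions of type $C_n$, and
has the recently proved conjecture of Gribinski and Marcus as a limit. We
also find the exact range of $\alpha$ for which zeros in $[-1,1]$ are
preserved when $\beta=0$.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{MSS}, Marcus, Spielman and Srivastava showed that two classical
operations on polynomials, those of Walsh \cite{Walsh} and of Schur and
Szeg\H{o} \cite{Szego}, compute expected characteristic polynomials of sums
and products of random matrices. Gorin and Marcus \cite{GorinMarcus} then
obtained the same operations as the limits, for large root multiplicity
(``zero temperature''), of the convolutions attached to the Bessel and
Heckman--Opdam functions of type $A$. Whether such convolutions are given by
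positive measures, when the multiplicities do not come from a symmetric
space, is an old problem; see \cite{Rosler} for type $BC$. At zero
temperature the measure shrinks to a single point, and the problem becomes
that of showing that this point is real. In type $A$, this is the content of
the classical theorems.

For Bessel functions of type $B$, the limit is the rectangular convolution
of Gribinski and Marcus \cite{GM}; see \cite{Xu,Cuenca}. This depends on a
parameter, and \cite{GM} proves that it preserves nonnegative zeros when the
parameter is a nonnegative integer. The conjectured extension to real values
was proved only very recently \cite{Rect}. We consider here the next level,
that of Heckman--Opdam functions of type $BC_n$. The limiting operation
$p*q$ now depends on two parameters $\alpha,\beta>-1$: one expands $p$ and
$q$ in Jacobi polynomials and multiplies corresponding coefficients,
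normalized so that $(x-1)^n$ is the identity. (Convolutions attached to
operators in this way, including the Jacobi operator, are also considered in
\cite{Cyclic}.) The reduced root system $C_n$ corresponds to $\alpha=\beta$,
and the question is whether $p*q$ has its zeros in $[1,\infty)$ whenever $p$
and $q$ do. We show in Corollary \ref{cor:main} that it does, for all $n$
and all $\alpha>-1$.

For $\alpha=\beta=-1/2$, the substitution $x=(z+1/z)/2$ reduces this to
Szeg\H{o}'s theorem. For general parameters there is neither such a
substitution nor a matrix model. Moreover, the statement cannot be purely
formal, since its analogue for the interval $[-1,1]$ is false as soon as
$\alpha=\beta>0$. Our approach is to write $p*q$ as the image, under two
explicit operators, of a ternary form which does not depend on $\alpha$ or
$\beta$. On each real line through a fixed point, this form is an ordinary
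Schur--Szeg\H{o} composition of translates of $p$ and $q$. If some real
number separates the zeros of $p$ from those of $q$, then one of the two
translates always has zeros of constant sign, so the form is hyperbolic. It
is then a determinant, and the two operators can be controlled. This gives a
sharp result for all $\alpha$ and $\beta$, Theorem \ref{thm:iff}; when
$\alpha=\beta$, a reflection removes the separation hypothesis.

We should say at once what is not proved. The results concern zero
temperature, and do not establish positivity at any finite multiplicity. For
$\alpha>\beta$, we treat two polynomials with zeros in $[1,\infty)$ only
when those zeros are separated and $\alpha-\beta$ is an integer or exceeds
$n-2$.

Section 2 defines the composition and derives two expansions for it. Section
3 collects the facts about stable polynomials that we need, and Section 4
contains the main theorems. In Section 5 we turn to zeros in $[-1,1]$,
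giving necessary conditions in general and a complete answer for $\beta=0$.
Section 6 explains the relation to product formulas, and deduces that
certain expected characteristic polynomials on symmetric spaces of type
$C_n$ have real zeros. Section 7 lists some remaining questions.

\bigskip
\noindent{\bf Notation}

Throughout, $n\ge 2$ is an integer, $\alpha,\beta>-1$ are real, and
\begin{equation}
N=n+\alpha,\qquad M=n+\beta,\qquad \delta=\alpha-\beta.
\end{equation}
We write $(z)_k$ for the rising factorial and
$\ff{z}{k}=z(z-1)\cdots(z-k+1)$ for the falling factorial, and set
\begin{equation}
w_z(i,j)=\frac{\ff{z}{i+j}}{\ff{z}{i}\,\ff{z}{j}},\qquad
m_k=\frac{\ff{\delta}{k}}{\ff{N}{k}}.
\end{equation}
Note that $\ff{N}{k}$ and $\ff{M}{k}$ are positive for $0\le k\le n$. The
{\em Wallach set} of rank $r\ge 1$ is
\begin{equation}
W_r=\{0,1,\dots,r-1\}\cup(r-1,\infty).
\end{equation}
Thus $\delta\in W_n$ if and only if $m_0,\dots,m_n$ are all nonnegative.

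Given polynomials $p$, $q$ of degree at most $n$, we define a linear
functional $\la\ \ra$ on polynomials of degree at most $n$ in each of two
variables $a$, $b$ by
\begin{equation}
\la (x-a)^n(y-b)^n\ra=p(x)q(y).
\end{equation}
If $p=\prod_i(x-a_i)$ and $q=\prod_i(x-b_i)$ are monic of degree $n$, then
$\la f(a)g(b)\ra=\la f(a)\ra\la g(b)\ra$, and for affine functions
$\ell_1,\dots,\ell_n$,
\begin{equation}
\la \ell_1(a)\cdots\ell_n(a)\ra
=\frac1{n!}\sum_{\sigma\in S_n}\prod_{1\le i\le n}\ell_i(a_{\sigma(i)}),
\label{eq:polar}
\end{equation}
with the same formula for $b$. We will also use the abbreviations
\begin{equation}
u=\tfrac{(1+a)(1+b)}2,\quad v=\tfrac{(1-a)(1-b)}2,\quad
u'=\tfrac{(1+a)(1-b)}2,\quad v'=\tfrac{(1-a)(1+b)}2,
\end{equation}
which satisfy $uv=u'v'$ and $u+v+u'+v'=2$.

A polynomial is {\em stable} if it is nonzero whenever all of its variables
have positive imaginary part. In particular, a real polynomial in one
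variable is stable if and only if it is nonzero and has only real zeros.

\section{The composition}

The Jacobi polynomial $P_m^{(\alpha,\beta)}$ is an eigenfunction of
\begin{equation}
L=L^{(\alpha,\beta)}
=(x^2-1)\partial_x^2+\bigl((\alpha+\beta+2)x+\alpha-\beta\bigr)\partial_x,
\end{equation}
and the eigenvalues $\lambda_m=m(m+\alpha+\beta+1)$ are distinct. Since
$(L-\lambda_k)(x-1)^k=2k(k+\alpha)(x-1)^{k-1}$, the polynomial $(x-1)^n$ is
a cyclic vector for $L$ on polynomials of degree at most $n$. Hence
$(x-1)^n=\sum_{0\le m\le n}\pi_m(x)$, where each $\pi_m$ is a nonzero
multiple of $P_m^{(\alpha,\beta)}$.

\begin{defn}
The {\em Jacobi composition} of $p=\sum_m p_m\pi_m$ and $q=\sum_m q_m\pi_m$
is
\begin{equation}
p*q=\sum_{0\le m\le n}p_mq_m\pi_m.
\end{equation}
\end{defn}

Equivalently, $p\mapsto p*q$ is the unique operator that commutes with $L$
and takes $(x-1)^n$ to $q$. As $\pi_n$ is monic, the composition of two
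monic polynomials of degree $n$ is again monic of degree $n$.

\begin{prop}\label{prop:formulas}
The composition is given by either of the expansions
\begin{align}
p*q&=\sum_{i+j\le n}\frac{\ff{n}{i+j}}{i!\,j!}\,w_M(i,j)\,
\frac{\ff{M}{j}}{\ff{N}{j}}\,(-1)^{i+j}\la u^iv^j\ra\,(x+1)^{n-i-j},
\label{eq:first}\\
p*q&=\sum_{i+j+k\le n}\frac{\ff{n}{i+j+k}}{i!\,j!\,k!}\,w_{N-k}(i,j)\,m_k\,
\la u'^{\,i}v'^{\,j}v^k\ra\,(x-1)^{n-i-j-k}.
\label{eq:second}
\end{align}
\end{prop}

\begin{proof}
Suppose first that $\alpha'>\beta'>-1/2$. Let $r^2$ have the beta
distribution with parameters $(\beta'+1,\alpha'-\beta')$, let
$\phi\in[0,\pi]$ be independent of $r$ with density proportional to
$\sin^{2\beta'}\phi$, and put
\begin{equation}
(\tau f)(a,b)=\mathbb E\,f\bigl(u+r^2v+2r\sqrt{uv}\cos\phi-1\bigr).
\end{equation}
Koornwinder's product formula \cite{Koornwinder} states that
$\tau f=f(a)f(b)/f(1)$ for $f=P_m^{(\alpha',\beta')}$. Thus
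$L'_a\tau=\tau L'$, where $L'=L^{(\alpha',\beta')}$ and the subscript
indicates the variable. The odd moments of $\cos\phi$ vanish, and
\begin{equation}
\mathbb E(2\cos\phi)^{2l}=\frac{(2l)!}{l!\,(\beta'+1)_l},\qquad
\mathbb E\,r^{2j}(1-r^2)^k
=\frac{(\beta'+1)_j(\alpha'-\beta')_k}{(\alpha'+1)_{j+k}}.
\label{eq:moments}
\end{equation}
On polynomials of degree at most $n$, the operator $\tau$ is therefore
rational in $\alpha'$, $\beta'$, and it is regular at $\alpha'+1=-N$,
$\beta'+1=-M$. We specialize to these values; the relation
$L'_a\tau=\tau L'$ persists. Direct differentiation now gives
\begin{equation}
L_x(x-a)^n=(L'_a+\lambda_n)(x-a)^n.
\label{eq:dual}
\end{equation}
Let $K(x,a,b)$ be the image under $\tau$ of $c\mapsto(x-c)^n$. It has degree
at most $n$ in each variable, and $L_xK=(L'_a+\lambda_n)K$. By
\eqref{eq:dual}, replacing $p$ by $Lp$ has the effect of composing
$\la\ \ra$ with $L'_a+\lambda_n$. Hence $p\mapsto\la K\ra$ commutes with
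$L$. It takes $(x-1)^n$ to $q$, since $K(x,1,b)=(x-b)^n$. We conclude that
$p*q=\la K\ra$.

Averaging first over $\phi$, we find
\begin{equation}
K=\mathbb E\sum_l\frac{\ff{n}{2l}}{l!\,\ff{M}{l}}\,(-r^2uv)^l
(x+1-u-r^2v)^{n-2l},
\end{equation}
where $\mathbb E$ is now defined by \eqref{eq:moments}. The Chu--Vandermonde
sum reads
\begin{equation}
\sum_l\frac{(-1)^l\,\ff{i}{l}\,\ff{j}{l}}{l!\,\ff{z}{l}}=w_z(i,j).
\label{eq:chu}
\end{equation}
Collecting the terms in $u^i(r^2v)^j$ by \eqref{eq:chu} with $z=M$, and
using $\mathbb E\,r^{2j}=\ff Mj/\ff Nj$, gives \eqref{eq:first}. If instead
we write $x+1-u-r^2v=(x-1+u'+v')+(1-r^2)v$ and expand, we obtain
\begin{equation}
K=\sum_k\binom nk m_kv^k\sum_l
\frac{\ff{(n-k)}{2l}}{l!\,\ff{(N-k)}{l}}\,(-u'v')^l(x-1+u'+v')^{n-k-2l},
\end{equation}
and \eqref{eq:chu} with $z=N-k$ gives \eqref{eq:second}.
\end{proof}

For later use, we record the special case
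\begin{equation}
(x-a)^n*(x+1)^n=\sum_k\binom nk m_k(1-a)^k(x+a)^{n-k}.
\label{eq:test}
\end{equation}

\section{Stable polynomials}

We will use three known results. The first is the sufficiency half of the
symbol theorem of Borcea and Br\"and\'en.

\begin{thm}[\cite{BB}]\label{thm:BB}
Let $T$ be a linear map from polynomials of degree at most $d_i$ in $z_i$,
$1\le i\le r$, to $\C[z_1,\dots,z_r]$. If the symbol
$T[\prod_i(z_i+\zeta_i)^{d_i}]$ is a stable polynomial in $z$ and $\zeta$,
then $T$ takes stable polynomials to stable polynomials or to zero.
\end{thm}

\begin{thm}[\cite{Szego}]\label{thm:szego}
If $a_1,\dots,a_n$, $b_1,\dots,b_n$ are real, and the $b_j$ are all
nonnegative or all nonpositive, then
\begin{equation}
\la(y-ab)^n\ra=\sum_k(-1)^k\binom nk^{-1}e_k(a_1,\dots,a_n)\,
e_k(b_1,\dots,b_n)\,y^{n-k}
\end{equation}
has only real zeros.
\end{thm}

\begin{thm}[\cite{HV,LPR}]\label{thm:HV}
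Let $Q(y,s,t)$ be a real form of degree $n$ with $Q(1,0,0)=1$, having only
real zeros in $y$ for all real $s$, $t$. Then $Q=\det(yI+sE+tF)$ for some
real symmetric $n\times n$ matrices $E$, $F$.
\end{thm}

Such a determinant is stable if and only if $E$ and $F$ are positive
semidefinite. Indeed, a symmetric matrix with positive definite imaginary
part is invertible. Conversely, a negative eigenvalue of $E$, say, would
give $Q(y,s,0)$ a zero with $\Im y,\Im s>0$, which Hurwitz's theorem forbids
for stable $Q$. Hurwitz's theorem also shows that any real stable form with
$Q(1,0,0)=1$ satisfies the hypothesis of Theorem \ref{thm:HV}.

The two operators implicit in \eqref{eq:first} are
\begin{equation}
S:t^j\mapsto\frac{\ff Mj}{\ff Nj}\,t^j\quad(0\le j\le n),\qquad
T=\sum_{0\le l\le n}\frac{(-1)^l}{l!\,\ff Ml}(\partial_s\partial_t)^l,
\end{equation}
each acting trivially on any other variables present.

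\begin{lem}\label{lem:S}
If $\delta\in W_{n-1}$, then $S$ preserves stability of polynomials of
degree at most $n$ in $t$.
\end{lem}

\begin{proof}
As $S$ is injective, it suffices by Theorem \ref{thm:BB} to show that
\begin{equation}
\varphi(z)=\sum_j\binom nj\frac{\ff Mj}{\ff Nj}z^{n-j}
\propto{}_2F_1(-n,\alpha+1;\beta+1;-z)
\propto P_n^{(\beta,\delta-n)}(1+2z)
\end{equation}
has only negative zeros. The coefficients are positive, so we need only show
that the zeros are real. If $\delta\in\{0,\dots,n-2\}$, Euler's
transformation gives
$\varphi\propto(1+z)^{n-\delta}P_\delta^{(\beta,n-\delta)}(1+2z)$. If
$\delta>n-2$, we use the contiguous relation
\begin{equation}
(N+1)P_n^{(\beta,\delta-n)}
=(\alpha+1)P_n^{(\beta,\delta-n+1)}+M\,P_{n-1}^{(\beta,\delta-n+1)}.
\end{equation}
The right-hand side is a real linear combination of consecutive orthogonal
polynomials, and so has real zeros.
\end{proof}

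\begin{lem}\label{lem:T}
Let $d\le n$, let $A$ be a complex symmetric $d\times d$ matrix with
positive definite imaginary part, and let $E$, $F$ be real positive
semidefinite $d\times d$ matrices. Then
\begin{equation}
R(A,E,F):=T\det(A+sE+tF)\big|_{s=t=0}
\end{equation}
is nonzero.
\end{lem}

\begin{proof}
Two positive semidefinite forms can be diagonalized by the same real
congruence, so we may assume that $E$ and $F$ are diagonal. Call an index
$k$ {\em mixed} if $E_{kk}F_{kk}\ne0$. We use induction on $d$, the case
$d=0$ being trivial, and for fixed $d$ on the number of mixed indices.

If no index is mixed, then $f(s,t)=\det(A+sE+tF)$ has degree at most $g$ in
$s$ and at most $h$ in $t$, where $g+h\le n$; say $g\le h$. On such
polynomials, the symbol of $T$ is
\begin{equation}
\sum_l\frac{(-1)^l\,\ff gl\,\ff hl}{l!\,\ff Ml}X^{g-l}Y^{h-l}
\propto Y^{h-g}P_g^{(h-g,M-g-h)}(1-2XY),
\end{equation}
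with $X=s+\zeta_1$, $Y=t+\zeta_2$. Since $M-g-h\ge\beta>-1$, the Jacobi
polynomial vanishes only when $0<XY<1$, which is impossible for $X$, $Y$ in
the upper half-plane. The symbol is thus stable. For small $\eta>0$ the
polynomial $f(s-\eta\sqrt{-1},t-\eta\sqrt{-1})$ is stable. As $T$ is
unipotent and commutes with translations, Theorem \ref{thm:BB} shows that
$Tf$ is nonzero for $\Im s,\Im t>-\eta$, and in particular at the origin.

Now let $k$ be mixed. Let $R'$ and $R''$ be the values of $R$ obtained by
replacing the pair $(E_{kk},F_{kk})$ by $(2E_{kk},0)$ and by $(0,2F_{kk})$
respectively. The determinant is affine in the $kk$ entry, so
$R=(R'+R'')/2$. Let $R_0$ be the value obtained by deleting the $k$th row
and column of all three matrices; by induction, $R_0\ne0$. Adding $z$ to
$A_{kk}$ changes $R'$ to $R'+zR_0$, and by induction this is nonzero
whenever $\Im z\ge0$. Hence $\Im(R'/R_0)>0$. Similarly $\Im(R''/R_0)>0$, and
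therefore $R\ne0$.
\end{proof}

\begin{rem}
The two ingredients of this lemma, the zeros of these Jacobi polynomials and
the averaging of stable polynomials with a common derivative, also appear in
the proof of the Gribinski--Marcus conjecture in \cite{Rect}, and we claim
no novelty for them.
\end{rem}

\section{Separated zeros}

From now on, $p$ and $q$ are monic of degree $n$, with real zeros
$a_1,\dots,a_n$ and $b_1,\dots,b_n$.

\begin{thm}\label{thm:sep}
Let $\delta\in W_{n-1}$, and suppose that $a_i\ge c\ge b_j$ for some $c$ and
all $i$, $j$. Suppose further that either all $2n$ zeros lie in $[-1,1]$, or
each of $p$, $q$ has all of its zeros in one of the half-lines
$(-\infty,-1]$, $[1,\infty)$. Then $p*q$ has only real zeros.
\end{thm}

\begin{proof}
Put $\epsilon=-1$ if the zeros of $p$ and $q$ are taken in opposite
half-lines, and $\epsilon=1$ otherwise. Consider the ternary form
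\begin{equation}
Q(y,s,t)=\la(y+\epsilon su+\epsilon tv)^n\ra.
\end{equation}
Each of $1+a$, $1-a$ has weakly constant sign on the zeros of $p$, and
likewise for $q$. It follows from \eqref{eq:polar} that
\begin{equation}
\epsilon^{i+j}\la u^iv^j\ra\ge0,\qquad i+j\le n,
\label{eq:signs}
\end{equation}
so that $Q$ has nonnegative coefficients.

We claim that $Q$ has only real zeros in $y$ for all real $s$, $t$. By
continuity we may assume $s+t\ne0$, and then
\begin{equation}
su+tv=\frac{s+t}2\bigl((a-\rho)(b-\rho)+1-\rho^2\bigr),\qquad
\rho=\frac{t-s}{s+t}.
\end{equation}
Up to a real affine change of $y$ and a scalar, $Q$ is thus
$\la(y-(a-\rho)(b-\rho))^n\ra$. If $\rho\le c$, the numbers $a_i-\rho$ are
all nonnegative; if $\rho\ge c$, the numbers $b_j-\rho$ are all nonpositive.
In either case Theorem \ref{thm:szego} applies, and the claim follows.

By Theorem \ref{thm:HV}, $Q=\det(yI+sE+tF)$. Neither $Q(y,1,0)$ nor
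$Q(y,0,1)$ has a positive zero, so $E$ and $F$ are positive semidefinite,
and $Q$ is stable. By Lemma \ref{lem:S}, the form $SQ$ is also stable. It is
real and $(SQ)(1,0,0)=1$, so
\begin{equation}
SQ=\det(yI+s\tilde E+t\tilde F)
\end{equation}
with $\tilde E$, $\tilde F$ positive semidefinite. By \eqref{eq:chu}, the
value of $T(s^it^j)$ at $s=t=-\epsilon$ is $(-\epsilon)^{i+j}w_M(i,j)$. Thus
\eqref{eq:first} becomes
\begin{equation}
(p*q)(x)=(TSQ)(x+1,-\epsilon,-\epsilon)
=R\bigl((x+1)I-\epsilon\tilde E-\epsilon\tilde F,\tilde E,\tilde F\bigr).
\end{equation}
By Lemma \ref{lem:T}, this is nonzero for $\Im x>0$. Since $p*q$ has real
coefficients, the theorem follows.
\end{proof}

The condition on $\delta$ cannot be weakened.

\begin{thm}\label{thm:iff}
For $n\ge2$ and $\alpha,\beta>-1$, the following are equivalent.
\begin{itemize}
\item[(1)] $\alpha-\beta\in\{0,1,\dots,n-2\}\cup(n-2,\infty)$.
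\item[(2)] Whenever $p$ has all its zeros in $[1,\infty)$ and $q$ has all
its zeros in $(-\infty,-1]$, the zeros of $p*q$ all lie in $(-\infty,-1]$.
\item[(3)] Whenever $p$ has all its zeros in $[c,1]$ and $q$ has all its
zeros in $[-1,c]$, for some $c\in[-1,1]$, the zeros of $p*q$ are all real.
\end{itemize}
\end{thm}

\begin{proof}
Assume (1). Theorem \ref{thm:sep} gives (3), and shows that the zeros in (2)
are real. In the latter case, \eqref{eq:first} and \eqref{eq:signs} show
that $p*q$ has nonnegative coefficients as a polynomial in $x+1$, so it has
no zero greater than $-1$.

Conversely, apply (2) to \eqref{eq:test} with $a=3$, or (3) with $a=-1$. We
find that $\sum_k\binom nk m_kz^{n-k}$ has only real zeros, and so Newton's
inequality $m_{n-1}^2\ge m_{n-2}m_n$ holds. But
\begin{equation}
m_{n-1}^2-m_{n-2}m_n
=\frac{M\,m_{n-2}^2\,(\delta-n+2)}{(\alpha+1)(\alpha+2)^2}.
\end{equation}
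Hence either $m_{n-2}=0$ or $\delta\ge n-2$, which is (1).
\end{proof}

In the ultraspherical case we may reflect one of the factors.

\begin{cor}\label{cor:main}
Let $\alpha=\beta>-1$. If $p$ and $q$ have all their zeros in $[1,\infty)$,
then so does $p*q$.
\end{cor}

\begin{proof}
The map $q\mapsto q^-(x)=(-1)^nq(-x)$ is diagonal in the basis $\pi_m$, so
$p*q=(p*q^-)^-$. Now apply Theorem \ref{thm:iff}(2).
\end{proof}

\begin{rem}
Replace $x$, $a_i$, $b_j$ by $1+\eta x$, $1+\eta a_i$, $1+\eta b_j$, divide
by $\eta^n$, and let $\eta\to0^+$. Then \eqref{eq:second} tends to
\begin{equation}
\sum_{i+j\le n}(-1)^{i+j}w_n(i,j)\,w_{n+\alpha}(i,j)\,
e_i(a_1,\dots,a_n)\,e_j(b_1,\dots,b_n)\,x^{n-i-j},
\end{equation}
which is the rectangular convolution of \cite{GM}. We thus recover the
theorem of \cite{Rect} that this preserves nonnegative zeros for real
values of the parameter.
\end{rem}

\section{Zeros in the interval of orthogonality}

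Say that the composition {\em preserves} an interval $J$ if $p*q$ has all
its zeros in $J$ whenever $p$ and $q$ do. For $J=[-1,1]$ there are two
obstructions.

\begin{prop}\label{prop:nec}
If the composition preserves $[-1,1]$, then $\delta\in W_n$ and
\begin{equation}
(2n+\alpha+\beta)^2\ge4(\beta+1)\,n(n+\alpha).
\label{eq:disc}
\end{equation}
In particular, it does not preserve $[-1,1]$ when $\alpha=\beta>0$. If it
does so for every $n$, then $\delta$ is a nonnegative integer and
$\beta\le0$.
\end{prop}

\begin{proof}
By \eqref{eq:test}, $(x+1)^n*(x+1)^n=\sum_k\binom nk2^km_k(x-1)^{n-k}$. If
the zeros are real and at most $1$, then every $m_k$ is nonnegative, so
$\delta\in W_n$.

Next take $p=q=(x+1)(x-1)^{n-1}$. By \eqref{eq:polar}, only five terms of
\eqref{eq:second} survive, with $\la u'\ra=\la v'\ra=2(n-1)/n^2$,
$\la v\ra=2/n^2$ and $\la u'v'\ra=4/n^2$. In terms of $z=(x-1)/2$,
\begin{equation}
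2^{-n}\,p*q=z^{n-2}\Bigl(z^2+\Bigl(2-\frac{N+M}{nN}\Bigr)z
+\frac{(n-1)(N-1)}{nN}\Bigr).
\end{equation}
The quadratic factor has discriminant $((N+M)^2-4(\beta+1)nN)/(nN)^2$, which
gives \eqref{eq:disc}. For $\alpha=\beta$ the numerator is
$-4\alpha(n-1)N$, and in general it is $-4\beta n^2+O(n)$.
\end{proof}

On the boundary line $\beta=0$, the first obstruction is the only one.

\begin{thm}\label{thm:compact}
Let $\beta=0$. The composition preserves $[-1,1]$ if and only if
$\alpha\in\{0,1,\dots,n-1\}\cup(n-1,\infty)$.
\end{thm}

\begin{proof}
It remains to prove sufficiency. Define nonnegative numbers $f_{ij}$,
$g_{ij}$ by
\begin{align}
f(s,t)&=\prod_k\bigl(1+(1+a_k)s+(1-a_k)t\bigr)=\sum_{i,j}f_{ij}s^it^j,\\
g(s,t)&=\prod_k\bigl(1+\tfrac{1+b_k}2s+\tfrac{1-b_k}2t\bigr)
=\sum_{i,j}g_{ij}s^it^j.
\end{align}
By \eqref{eq:polar},
$f_{ij}g_{ij}=\bigl(\ff n{i+j}/(i!\,j!)\bigr)^2\la u^iv^j\ra$. Since $M=n$,
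we can rewrite \eqref{eq:first} as
\begin{equation}
(p*q)(x)=(x+1)^n\,h\Bigl(\frac{-1}{x+1}\Bigr),\qquad h=USf,
\end{equation}
where $U$ is the operator
$s^it^j\mapsto\binom ni^{-1}\binom nj^{-1}g_{ij}\,s^{i+j}$. On polynomials
of degree at most $n$ in each variable, $U$ has symbol
\begin{equation}
(\zeta_1\zeta_2)^n g(s/\zeta_1,s/\zeta_2)
=(s\zeta_1\zeta_2)^n\prod_k
\Bigl(\frac1s+\frac{1+b_k}{2\zeta_1}+\frac{1-b_k}{2\zeta_2}\Bigr),
\end{equation}
which is stable. Now $f$ is stable, and hence so is $Sf$ by Lemma
\ref{lem:S}. Since $h(0)=1$, Theorem \ref{thm:BB} shows that $h$ has only
real zeros, and these are negative. Thus the zeros of $p*q$ lie in
$[-1,\infty)$. Finally, every $m_k$ is nonnegative, so by \eqref{eq:polar}
and \eqref{eq:second}, $p*q$ has nonnegative coefficients as a polynomial in
$x-1$. It therefore has no zero greater than $1$.
\end{proof}

\section{Product formulas}\label{sec:HO}

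We now justify the description of the composition given in the introduction.
Give the roots $t_i$, $2t_i$, $t_i\pm t_j$ of $BC_n$ the multiplicities
$2k_1,2k_2\ge0$ and $2k_3>0$. In the variables $a_i=\cosh 2t_i$, the radial
Laplacian is $4D$, where
\begin{equation}
D=\sum_i\Bigl((a_i^2-1)\partial_i^2
+\bigl((k_1+2k_2+1)a_i+k_1\bigr)\partial_i\Bigr)
+2k_3\sum_{i\ne j}\frac{a_i^2-1}{a_i-a_j}\partial_i.
\end{equation}
For a partition $\nu$ with at most $n$ parts, the Heckman--Opdam polynomial
$R_\nu(a)$ is the symmetric eigenfunction of $D$ with leading monomial
$a^\nu$ in the dominance order, normalized by $R_\nu(1,\dots,1)=1$. These
polynomials are special cases of the Heckman--Opdam hypergeometric function,
and are spherical functions when the multiplicities come from a symmetric
space \cite{HS}. Define $\alpha$ and $\beta$ by
\begin{equation}
\alpha-\beta=\frac{k_1}{k_3},\qquad \beta+1=\frac{2k_2+1}{2k_3}.
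\label{eq:params}
\end{equation}
The following identity is a limiting case of Mimachi's kernel identity
\cite{Mimachi}; we include the short verification.

\begin{lem}\label{lem:kernel}
We have $\prod_i(x-a_i)=\sum_m R_{1^{n-m}}(a)\,\pi_m(x)$.
\end{lem}

\begin{proof}
Let $p=\prod_i(x-a_i)$. The first sum in $D$ takes $p$ to
\begin{equation}
k_3\bigl(n(\alpha+\beta+2)p-((\alpha+\beta+2)x+\alpha-\beta)p'\bigr).
\end{equation}
Since
\begin{equation}
\frac{(a_i^2-1)(x-a_j)-(a_j^2-1)(x-a_i)}{a_i-a_j}=x^2-1-(x-a_i)(x-a_j),
\end{equation}
the second takes $p$ to $k_3(n(n-1)p-(x^2-1)p'')$. Thus
$Dp=k_3(\lambda_n-L)p$, and the coefficient of $\pi_m$ in $p$ is an
eigenfunction of $D$. It is a linear combination of $e_0,\dots,e_{n-m}$ in
which the last occurs, and it equals $1$ at $(1,\dots,1)$.
\end{proof}

Let $J$ be $[1,\infty)$ or $[-1,1]$. A {\em positive product formula} on $J$
assigns to each $a,b\in J^n$ a compactly supported probability measure
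$\mu_{a,b}$ on $J^n$ such that $R_\nu(a)R_\nu(b)=\int R_\nu\,d\mu_{a,b}$ for
all $\nu$. By the lemma, $p*q$ is then the average of $\prod_i(x-c_i)$ with
respect to $\mu_{a,b}$.

\begin{prop}
Fix $\alpha\ge\beta>-1$, and determine $k_1$, $k_2$ from $k_3$ by
\eqref{eq:params}. If there is a positive product formula on $J$ for
arbitrarily large $k_3$, then the composition preserves $J$.
\end{prop}

\begin{proof}
We have $D/k_3=V+k_3^{-1}\sum_i(a_i^2-1)\partial_i^2$, where $V$ is a
derivation independent of $k_3$. The operator $V$ is triangular on monomial
symmetric functions, with diagonal entries
$\sum_i\nu_i(\alpha+\beta+2+2n-2i)$ that increase strictly in the dominance
order. Hence as $k_3\to\infty$, the monic multiple of $R_\nu$ tends to the
unique monic triangular eigenfunction of $V$. The functions $R_{1^r}$ do not
depend on $k_3$ and are eigenfunctions of $V$, so this limit is a multiple
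of $\prod_jR_{1^{\nu'_j}}$. Comparing values at $(1,\dots,1)$ gives
$R_\nu\to\prod_jR_{1^{\nu'_j}}$.

It follows that $\int f\,d\mu_{a,b}\to f(c_1,\dots,c_n)$ for every symmetric
polynomial $f$, where the $c_i$ are the zeros of $p*q$. Thus
$\sum_ig(c_i)\ge0$ for every real polynomial $g$ that is nonnegative on $J$.
Taking $g$ to be a square shows that the $c_i$ are real, by Hermite's
criterion. Taking $g$ to be a square times $x-1$ or $1-x^2$, as appropriate,
then shows that they lie in $J$.
\end{proof}

For $k_1=0$ and $J=[1,\infty)$, Corollary \ref{cor:main} establishes the
conclusion unconditionally. It also gives information in the group cases,
since an average of polynomials with real zeros need not have real zeros.

\begin{cor}
Let $G/K$ be an irreducible symmetric space of noncompact type with
restricted root system $C_n$, $n\ge2$. For $g\in G$ with Cartan coordinates
$t_1,\dots,t_n$, put $\chi_g(x)=\prod_i(x-\cosh2t_i)$. Then for all
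$g,h\in G$, the polynomial $\int_K\chi_{gkh}(x)\,dk$ has all its zeros in
$[1,\infty)$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:kernel} and the functional equation for spherical
functions, the integral is $\chi_g*\chi_h$, with $\alpha=\beta$.
\end{proof}

\begin{rem}
The groups $\mathrm{Sp}(2n,\R)$, $\mathrm{Sp}(2n,\C)$ and $E_{7(-25)}$ give
$\alpha=1$, $1/2$ and $-3/4$. In the first case, the corollary says that if
$A$ and $B$ are positive definite symplectic matrices and $O$ is a uniformly
random orthogonal symplectic matrix, then the expected characteristic
polynomial of $AOBO^{-1}$ has only positive zeros.
\end{rem}

\section{Open problems}

The most immediate question is whether the composition preserves
$[1,\infty)$ for all $\alpha\ge\beta>-1$, that is, for the nonreduced root
system as well. The reflection used in Corollary \ref{cor:main} is then
unavailable, and the form $Q$ of Section 4 need not be hyperbolic when the
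zeros of the two factors overlap.

For the interval, we do not know whether the necessary conditions of
Proposition \ref{prop:nec} for all degrees, namely that $\alpha-\beta$ be a
nonnegative integer and $\beta\le0$, are sufficient. Theorem
\ref{thm:compact} shows that they are when $\beta=0$.

One can also replace $L$ by the Askey--Wilson operator. By analogy with
Suffridge's theorem \cite{Suffridge}, we would then expect the correct
statement to involve a lower bound on the spacing of the zeros, which the
methods used here do not appear to detect.

\end{document}
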